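\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Elliptic curves over function fields with prescribed Chebyshev bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study which numbers occur as the density of the prime number race
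  of a non-isotrivial elliptic curve over $\Fq(t)$.  First, we prove
  that for each fixed odd $q$, every rational number in $[0,1]$
  occurs.  Every positive rational value is taken by curves of
  arbitrarily large rank, and every rational value below $1/2$ is also
  taken by a curve of rank zero.  Second, we determine the set of
  densities of Ulmer's curves $y^2+xy=x^3-t^d$.  Cha, Fiorilli, and
  Jouve showed that its closure contains $1$ and the numbers $1/(2m)$.
  We show that the set is exactly $\Q\cap[0,1]$, and that the
  densities arising over any one finite field are already dense in
  $[0,1]$.  Our method also realizes every rational number between
  $1/2$ and $1$ in the race between inert and split places of a
  quadratic extension of $\Fq(t)$, for each odd $q$.\\
  MSC2020: Primary 11G05, 11N45; Secondary 11G40, 11R58, 11T24
\end{abstract}

\maketitle

\section{Introduction}
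Let $q$ be a power of a prime $p$ and let $E$ be an elliptic curve
with non-constant $j$-invariant over $K=\Fq(t)$.  At a place $v$ of
good reduction, write $a_v$ for the trace of Frobenius.  The prime
number race of $E$ concerns the sign of
$$T_E(X)=-\frac{X}{q^{X/2}}
\sum_{\substack{\deg v\le X\\ v\text{ good}}}\frac{a_v}{q^{\deg(v)/2}},$$
and its bias is measured by the density
$$\delta(E)=\lim_{M\to\infty}\frac1M\#\{1\le X\le M\mid T_E(X)>0\}.$$
Races of this kind were introduced over $\Q$ by Mazur \cite{Mazur08}
and Sarnak \cite{Sarnak07}.  There, under the Riemann hypothesis and
linear independence of the zeros, the density exceeds $1/2$ exactly
when the analytic rank is positive.  Fiorilli \cite{Fiorilli14b}
showed, again conditionally, that densities close to $1$ are tied to
rapid growth of the rank.

The function field theory is due to Cha, Fiorilli, and Jouve
\cite{CFJ16}.  They proved that $\delta(E)$ is close to $1/2$ for most
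members of certain families of quadratic twists.  They also found very
different behavior among the curves $E_d:y^2+xy=x^3-t^d$ of
\cite{Ulmer02}, where $d$ divides $p^\nu+1$ for some $\nu$.  Let $S$
be the set of all the densities $\delta(E_d)$, as $d$, $q$, and the
odd prime $p$ vary.  By \cite[Thms.~1.5, 1.7, and~1.8]{CFJ16}, $S$
contains $1$, $1/2$, and arbitrarily small positive numbers, and its
closure contains $1/(2m)$ for every $m\ge1$.  The last statement is a
partial analogue of a conditional theorem of Fiorilli
\cite{Fiorilli14a}, by which the densities of races between quadratic
non-residues and residues over $\Q$ are dense in $[1/2,1]$.  These
results leave open what $S$ is, whether it is dense in $[0,1]$, and
which densities can occur once the ground field is fixed.  We know of
no later progress on these questions.

In this paper, we show that $S=\Q\cap[0,1]$, and that the numbers
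$\delta(E_d)$ are dense in $[0,1]$ for each single $q$
(Theorem~\ref{thm:Ulmer}).  Our main result
(Theorem~\ref{thm:main}) obtains exact values without varying the
field: \emph{if $q$ is odd, then every rational number in $[0,1]$
  equals $\delta(E)$ for some non-isotrivial $E$ over $\Fq(t)$}.  For
each positive value, the rank of $E$ can be taken as large as we like.
Thus no lower bound on the rank forces a bias in the direction
predicted over $\Q$.  The curves are quadratic twists of the Legendre
curve in a Kummer tower, $ty^2=x(x+1)(x\pm t^m)$.

The same integers $m$ give quadratic extensions of $\Fq(t)$ in which
the inert places lead the split places with any prescribed rational
density in $(1/2,1)$ (Corollary~\ref{cor:quadratic}).  Individual
examples of unusual bias for quadratic characters were found by Cha
\cite{Cha08} and by Devin and Meng \cite{DevinMeng21}, and several
kinds of exceptional bias are shown to be rare in \cite{BDKL}.

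The $L$-functions we use factor over the orbits of Frobenius on the
characters of a Kummer extension, and every factor is explicit.  These
evaluations are not new.  They are due to Ulmer \cite{Ulmer02} and to
Concei\c c\~ao, Hall, and Ulmer \cite{CHU14}, and the idea of applying
such formulas to races comes from \cite{CFJ16}.  Our contribution is
to choose the extension so that the power sums of the zeros vanish
outside a sparse arithmetic progression.  A power sum of size $h$ then
keeps $T_E$ positive for exactly $2\lfloor\log_q((q-1)h)\rfloor$
steps, and we prescribe these integers by assembling $m$ from values
of cyclotomic polynomials.

Two things are not done here.  For a fixed even $q$ we obtain a dense
set of densities, but not every rational number.  We also say nothing
about which irrational densities occur.

The paper is organized as follows.  Section~\ref{s:density} proves
that $\delta(E)$ is rational when the normalized zeros are roots of
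unity, and it gives the formula for $\delta(E)$ just described.
Section~\ref{s:traces} computes the power sums for our two families.
The main theorem is proved in Section~\ref{s:main}, and Ulmer's curves
are treated in Section~\ref{s:Ulmer}; these two sections are
independent of each other.  The elementary facts about cyclotomic
polynomials used in both are proved in an appendix,
Section~\ref{s:app}.

\section{A density formula}\label{s:density}
In this section, we express $\delta(E)$ in terms of the power sums of
the zeros of the $L$-function.  The result needed later is
Proposition~\ref{prop:formula}.

\subsection{Notation}
All elliptic curves below are non-isotrivial and defined over
$K=\Fq(t)$.  The $L$-function of such a curve is a polynomial
$L(E/K,T)=\prod_j(1-qe^{i\theta_j}T)$ with real $\theta_j$.  As in
\cite{CFJ16}, the \emph{rank} of $E$ is its analytic rank, the number
of $j$ with $e^{i\theta_j}=1$.  For $n\in\Z$, set
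$$c_n(E)=\sum_je^{in\theta_j}.$$
The rank is the mean value of this sequence.  Taking the logarithm of
the Euler product gives, for $n\ge1$,
\begin{equation}\label{eq:trace}
c_n(E)=-q^{-n}\sum_{\tau\in\P^1(\F_{q^n})}a_\tau .
\end{equation}
Here $q^n+1-a_\tau$ is the number of $\F_{q^n}$-points on the fiber at
$\tau$ of the minimal Weierstrass model.  In particular, $a_\tau=0$
when the reduction is additive.

We call $E$ \emph{periodic} if all the $e^{i\theta_j}$ are roots of
unity.  By linear independence of characters, this holds if and only
if $(c_n(E))_{n\ge1}$ is periodic, and then the sequence is periodic
on all of $\Z$.  We put $\EE(n)=1$ for $n$ even and $\EE(n)=0$ for $n$
odd.  Finally, $\ord_2$ is the $2$-adic valuation, $\phi$ and $\mu$
are the functions of Euler and M\"obius, and $\rad n$ is the product
of the primes dividing $n$.

\subsection{The explicit formula}\label{ss:explicit}
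Let $(c_n)_{n\in\Z}$ be a bounded real sequence, and consider a
function on the positive integers of the form
\begin{equation}\label{eq:T}
T(X)=\sum_{n=1}^X\frac Xn\,q^{(n-X)/2}s_n,\qquad
s_n=c_n-\EE(n)+O(q^{-n/6}).
\end{equation}
The case $m=1$ of \cite[Thm.~2.2]{CFJ16} states that
$$\frac{n}{q^{n/2}}\sum_{\substack{\deg v=n\\ v\text{ good}}}
\frac{a_v}{q^{n/2}}=\EE(n)-c_n(E)+O_E(q^{-n/6}).$$
So $T_E$ has the form \eqref{eq:T} with $c_n=c_n(E)$.  Write
$b_n=c_n-\EE(n)$, and for $k\ge0$ define
$$W_k(X)=\sum_{j\ge0}j^kq^{-j/2}\,b_{X-j}.$$

\begin{lemma}\label{lemma:expansion}
  For each $N\ge0$, we have
  $T(X)=\sum_{k=0}^NW_k(X)X^{-k}+O(X^{-N-1})$ as $X\to\infty$.
\end{lemma}

\begin{proof}
  The error terms in $s_n$ contribute $O(Xq^{-X/6})$.  Put $n=X-j$.
  For $0\le j<X$ we have
$$\frac X{X-j}=\sum_{k=0}^N\Big(\frac jX\Big)^k
+\Big(\frac jX\Big)^{N+1}\frac X{X-j}
\qquad\text{and}\qquad \frac X{X-j}\le j+1 .$$
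Since $\sum_j j^{N+1}(j+1)q^{-j/2}$ converges, the last term
contributes $O(X^{-N-1})$.  Extending the remaining sums from $j<X$ to
all $j\ge0$ introduces an exponentially small error.
\end{proof}

\begin{prop}\label{prop:rational}
  If $E$ is periodic, then the sign of $T_E(X)$ is eventually
  periodic.  In particular, $\delta(E)$ exists and is rational.
\end{prop}

\begin{proof}
  The sequence $b_n$ is periodic.  It is not zero, because its mean is
  the rank of $E$ minus $1/2$.  Fix the class of $X$ modulo a period.
  Then $B(z)=\sum_{j\ge0}b_{X-j}z^j$ is a non-zero holomorphic
  function on the unit disc, and $W_k(X)$ is the value of
  $(z\,d/dz)^kB$ at $z=q^{-1/2}$.  So there is a least $k$ with
  $W_k(X)\neq0$.  By Lemma~\ref{lemma:expansion}, $T_E(X)$ has the
  sign of $W_k(X)$ for all large $X$ in the class.
\end{proof}

\subsection{Sparse power sums}
For an integer $h$, define
$$D(h)=\begin{cases}
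\lfloor\log_q((q-1)h)\rfloor&\text{if $h\ge1$}\\
0&\text{if $h\le0$.}
\end{cases}$$

\begin{prop}\label{prop:formula}
  Let $a\ge1$ be an integer and let $(h_k)_{k\in\Z}$ be a sequence of
  integers of period $P$ with $(q-1)|h_k|<q^a-1$ for all $k$.  If
  $q=2$, assume also that all $h_k$ are positive.  Suppose that $T$ is
  as in \eqref{eq:T}, where $c_{2ak}=h_k$ and $c_n=0$ for $2a\nmid n$.
  Then $T(X)\neq0$ for all large $X$, and the set of $X$ with $T(X)>0$
  has density
$$\frac1{aP}\sum_{k=1}^PD(h_k).$$
\end{prop}

\begin{proof}
  The function $W_0$ is periodic and $T=W_0+o(1)$.  It is therefore
  enough to show that $W_0$ never vanishes and to count its positive
  values.  As $b_n=0$ for odd $n$, we have
  $W_0(2Y+1)=q^{-1/2}W_0(2Y)$.

  Write $Y=ak+i$ with $0\le i<a$, and let $N_i$ be the integer
  $(q^{i+1}-1)/(q-1)$.  Then
$$q^iW_0(2Y)=h_k+\rho_k-\frac{q^{i+1}}{q-1}
=(h_k-N_i)+\rho_k-\frac1{q-1},$$
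where $\rho_k=\sum_{l\ge1}h_{k-l}q^{-al}$.  The bound on the $h_k$
gives $|\rho_k|<1/(q-1)$.  If $h_k\le N_i$, the right hand side is
thus negative.  If $h_k\ge N_i+1$, it is at least $1+\rho_k-1/(q-1)$.
This is positive for $q\ge3$, and also for $q=2$, where $\rho_k>0$.

So $W_0(2Y)\neq0$, and $W_0(2Y)>0$ if and only if
$(q-1)h_k\ge q^{i+1}$.  Since $D(h_k)<a$, this holds for exactly
$D(h_k)$ of the $a$ values of $i$.
\end{proof}

\section{Power sums in Kummer towers}\label{s:traces}
The $L$-functions in this section are known from \cite{CHU14} and
\cite{Ulmer02}, up to an easy change of sign.  We include short
derivations of the power sums, because the later arguments depend on
their exact values.

\subsection{Gauss and Jacobi sums}
Fix $n\ge1$ and put $Q=q^n$.  For non-trivial characters $\chi,\chi'$
of $\F_Q^\times$, extended by $0$ at $0$, let
$$G(\chi)=\sum_x\chi(x)e^{2\pi i\,\mathrm{Tr}_{\F_Q/\F_p}(x)/p},
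\qquad J(\chi,\chi')=\sum_x\chi(x)\chi'(1-x).$$
We use the standard relations $G(\chi^p)=G(\chi)$ and
$G(\chi)G(\chi^{-1})=\chi(-1)Q$, together with
$J(\chi,\chi')=G(\chi)G(\chi')/G(\chi\chi')$ for $\chi\chi'\neq1$.
When $q$ is odd, $\lambda$ denotes the quadratic character of
$\F_Q^\times$.  By the Hasse--Davenport relation,
$G(\lambda)=-q^{n/2}$ if $4\mid n$.  See \cite[Chs.~8
and~11]{IrelandRosen}.

\subsection{Twists of the Legendre curve}
In this subsection $q$ is odd.

\begin{defn}
  A positive even integer $m$ is \emph{admissible} if
  $p^\nu\equiv1+m\pmod{2m}$ for some $\nu\ge1$.
\end{defn}

This is the condition of \cite[\S5.5]{CHU14} with $d=2m$.  For
admissible $m$, consider the elliptic curves
$$A_m^\pm:\qquad ty^2=x(x+1)(x\pm t^m),$$
and define
$$N_m(n)=\begin{cases}
\gcd(m,q^n-1)&\text{if $\ord_2(q^n-1)>\ord_2(m)$}\\
0&\text{otherwise.}
\end{cases}$$
Let $\epsilon_m(n)=-1$ if $\ord_2(q^n-1)=\ord_2(m)+1$, and let
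$\epsilon_m(n)=1$ otherwise.

\begin{prop}\label{prop:Legendre}
  If $m$ is admissible and $n\ge1$, then
$$c_n(A_m^+)=N_m(n),\qquad c_n(A_m^-)=\epsilon_m(n)N_m(n),$$
and
$$\sum_{\tau\in\F_{q^n}}\lambda\big(\tau(\tau^m+1)\big)
=\epsilon_m(n)N_m(n)G(\lambda).$$
\end{prop}

\begin{proof}
  There are $N_m(n)$ characters $\chi$ of $\F_Q^\times$ with
  $\chi^m=\lambda$.  The order of such a character divides $2m$ and
  has $2$-adic valuation $\ord_2(m)+1\ge2$.  It follows that
  $\chi(-1)=\epsilon_m(n)$ and $\lambda(-1)=1$.  By admissibility,
  $\chi\lambda=\chi^{1+m}=\chi^{p^\nu}$.  Hence
  $G(\chi\lambda)=G(\chi)$, and so
$$\sum_w\chi(w)\lambda(w+1)=\chi(-1)J(\chi,\lambda)
=\epsilon_m(n)G(\lambda).$$
The square of this number is $Q$.

For any function $\Theta$ on $\F_Q^\times$, orthogonality of
characters gives
$$\sum_{\tau\neq0}\lambda(\tau)\Theta(\tau^m)
=\sum_{\chi^m=\lambda}\ \sum_{z\neq0}\chi(z)\Theta(z).$$
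Taking $\Theta(z)=\lambda(z+1)$ proves the last assertion.

Since $m$ is even, $y^2=x(x+1)(x\pm t^m)$ has multiplicative reduction
at $0$ and $\infty$.  Its twist $A_m^\pm$ therefore has additive
reduction at these two places.  Elsewhere the fibers of the given
model are smooth or nodal, so that model is minimal.  Using
\eqref{eq:trace} and substituting $z=\pm xw$, we find that
\begin{align*}
Q\,c_n(A_m^\pm)
&=\sum_{\chi^m=\lambda}\ \sum_{x,z}\chi(z)\lambda\big(x(x+1)(x\pm z)\big)\\
&=\sum_{\chi^m=\lambda}\chi(\pm1)
\Big(\sum_w\chi(w)\lambda(w+1)\Big)^2
=Q\sum_{\chi^m=\lambda}\chi(\pm1).\qedhere
\end{align*}
\end{proof}

The purpose of the twist by $t$ is to remove all characters whose
order has a small $2$-part.  As a result, the odd part of $m$ has no
effect on $c_n$ unless $n$ is divisible by a large power of $2$.

\subsection{Ulmer's curves}
Now $p$ is any prime, and $E_d$ is the curve $y^2+xy=x^3-t^d$.

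\begin{prop}\label{prop:Ed}
  Suppose that $\gcd(d,6)=1$ and that $d$ divides $p^\nu+1$ for some
  $\nu\ge1$.  Then $c_n(E_d)=\gcd(d,q^n-1)-1$ for all $n\ge1$.
\end{prop}

\begin{proof}
  The given model has discriminant $\Delta=t^d(1-432t^d)$ and
  $j$-invariant $1/\Delta$, so it is minimal at all finite places.  At
  infinity, $j$ is integral and the valuation of $\Delta$ is not
  divisible by $12$, so the reduction is additive.  Counting solutions
  of $\tau^d=x^3-y^2-xy$ and using \eqref{eq:trace}, we obtain
$$Q\,c_n(E_d)=\sum_{\chi^d=1,\ \chi\neq1}\ \sum_{x,y}\chi(x^3-y^2-xy).$$
For each $\chi$ in the sum, $\chi(-1)=1$ and $\chi^6\neq1$.  The terms
with $x=0$ add up to zero.  Putting $y=xz$ in the others, the inner
sum becomes
$$\sum_{x,z}\chi^2(x)\chi(x-z^2-z)=J(\chi^2,\chi)J(\chi^3,\chi^3)
=\frac{G(\chi)G(\chi^2)G(\chi^3)}{G(\chi^6)}.$$
Since $\chi^{p^\nu}=\chi^{-1}$, we have $G(\chi)^2=Q$.  Also, $p$ has
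even order modulo the order of $\chi$, so $Q$ is a square and
$G(\chi)\in\Z$.  The four Gauss sums above are Galois conjugate, hence
equal, and the inner sum is $Q$.
\end{proof}

In particular $c_n(E_1)=0$ for all $n$.  Then $W_0$ is everywhere
negative, so $E_1$ has rank $0$ and $\delta(E_1)=0$ for every $q$.

\section{Prescribed densities over a fixed field}\label{s:main}
Throughout this section, $q$ is a fixed power of an odd prime.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
  Let $q$ be odd and let $\gamma$ be a rational number.
\begin{enumerate}
\item If $0<\gamma\le1$, there are non-isotrivial elliptic curves $E$
  over $\Fq(t)$ of arbitrarily large rank with $\delta(E)=\gamma$.
\item If $0\le\gamma<1/2$, there is a non-isotrivial elliptic curve
  $E$ over $\Fq(t)$ of rank $0$ with $\delta(E)=\gamma$.
\item The set of densities of periodic elliptic curves over $\Fq(t)$
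  is $\Q\cap[0,1]$.
\end{enumerate}
\end{thm}

The theorem will follow from the next proposition, which is purely
arithmetic.

\begin{prop}\label{prop:m}
  Let $\gamma\in(0,1)$ be rational.  There is an odd integer $F$ such
  that, for infinitely many $s\ge1$, there is an admissible $m$ with
  the following properties.  Put $a=2^s$ and $h_k=N_m(2ak)$.
\begin{enumerate}
\item $N_m(n)=0$ if $2a\nmid n$, and $\epsilon_m(2ak)=(-1)^k$.
\item The sequence $h_k$ has period $F$, and $0<(q-1)h_k<q^a-1$.
\item $\frac1{aF}\sum_{k=1}^FD(h_k)=\gamma$.
\item $\min_kh_k/a\to\infty$ as $s\to\infty$.
\end{enumerate}
\end{prop}

\subsection{Construction of $m$}
The odd part of $m$ will be a product $m_0m_1m_2$.  The factor $m_0$
divides every $h_k$ and accounts for most of $\gamma$.  The factor
$m_2$ supplies the odd part of the denominator of $\gamma$, by causing
a carry in the integer part which defines $D$.  The factor $m_1$
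removes the remaining error.  We use the notation $\Phi_n^*(q)$,
$B(J)$, and $\Psi(n,J)$ of Section~\ref{s:app}.

\begin{proof}[Proof of Proposition~\ref{prop:m}]
  Write $\gamma=u/(2^wf)$ with $f$ odd and $\gcd(u,f)=1$.

  \emph{Step 1: Choices independent of $s$.}  Let
  $\sigma=\mu(\rad f)=\pm1$.  By Dirichlet's theorem, there is a prime
  $g>q^f$ with
$$gu\equiv\sigma\pmod f.$$
Put $F=fg$.  The largest prime factor of $F$ is $g$, and $g$ does not
divide $q^f-1$.  So $\Phi_F^*(q)=\Phi_F(q)$ by
Lemma~\ref{lemma:primes}.  By Lemma~\ref{lemma:size},
$$\log_q\Phi_F(q)=\phi(F)+\eta,$$
where $0<|\eta|<1$ and the sign of $\eta$ is $-\mu(\rad F)=\sigma$.
We can therefore choose $\xi\in(0,1)$ with $\sigma<\xi+\eta<\sigma+1$.
Choose $\varepsilon>0$ such that $\xi$ and $\xi+\eta$ are both at
distance more than $4\varepsilon$ from $\Z$.

Fix $i_0$ so large that Lemma~\ref{lemma:digits} holds with this
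$\varepsilon$ for $n=1$, $g$, and $F$.  Let $C$ be a positive multiple
of $2^{i_0}$ with $C\equiv-1\pmod F$, choose $i_1$ with $2^{i_1}>C$,
and define integers
$$\kappa=\frac{(C+1)\phi(F)}F\qquad\text{and}\qquad M=2^{i_1}(g-1).$$
Finally, choose a rational number $\alpha$ whose denominator is a
power of $2$ such that
\begin{equation}\label{eq:alpha}
0<\alpha<\gamma\qquad\text{and}\qquad\alpha+g(\gamma-\alpha)<1.
\end{equation}
Let $\omega$ be the number of ones in the finite binary expansion of
$\alpha$, and let $r=\ord_2(q^2-1)$.

\emph{Step 2: The choice of $s$.}  Let $s$ run through large integers
with $s\equiv w\pmod{\phi(fM)}$, and put $a=2^s$ and $A=\alpha a$.
Then $A$ is a multiple of $2^{i_0}$ and $|B(A)|=\omega$.  Set
\begin{align*}
R_s&=g(\gamma a-A-\kappa)-\sigma/f,\\
y_s&=\log_q(q-1)+(r+s-1-\omega)\log_q2 .
\end{align*}
We have $g\gamma a-\sigma/f=(gu2^{s-w}-\sigma)/f$ and
$2^{s-w}\equiv1\pmod f$, so $R_s$ is an integer.  For two values
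$s,s'$ we have $R_s-R_{s'}=g(\gamma-\alpha)(2^s-2^{s'})$.  Here
$2^s-2^{s'}$ is divisible by the odd part of $fM$ and by a large power
of $2$.  Thus the class of $R_s$ modulo $M$ is independent of $s$ once
$s$ is large.

The number $\log_q2$ is irrational because $q$ is odd.  Hence the
$y_s$ are equidistributed in $\R/M\Z$.  Since $g$ is invertible modulo
$M$, there are infinitely many $s$ such that
\begin{equation}\label{eq:s}
g\lfloor y_s\rfloor\equiv R_s\pmod M\qquad\text{and}\qquad
\big|y_s-\lfloor y_s\rfloor-\xi\big|<\varepsilon .
\end{equation}
From now on $s$ is a large integer of this kind.  Define $J$ by
\begin{equation}\label{eq:J}
(g-1)J=R_s-g\lfloor y_s\rfloor .
\end{equation}
By \eqref{eq:s}, $J$ is an integer divisible by $2^{i_1}$.  Moreover
\begin{equation}\label{eq:Jsize}
(g-1)J=g(\gamma-\alpha)a+O(s),
\end{equation}
so $0<J<a$ by \eqref{eq:alpha}.  We also have $A<a$ and $C<a$.

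\emph{Step 3: The integer $m$.}  Put
$$m_0=\Psi(1,A),\qquad m_1=\Psi(g,J),\qquad m_2=\Phi_F^*(q)\Psi(F,C),$$
and $m=2^{r+s-1}m_0m_1m_2$.  Then $m_0m_1m_2$ is the product of the
odd numbers $\Phi_n^*(q)$, where $n$ runs through
$$2^{i+1}\ \ (i\in B(A)),\qquad 2^{i+1}g\ \ (i\in B(J)),\qquad
F,\qquad 2^{i+1}F\ \ (i\in B(C)).$$
These indices divide $aF$.  They are distinct, even when $f=1$,
because $B(J)$ and $B(C)$ are disjoint.  By \eqref{eq:gcd}, the
factors are pairwise coprime and their product divides $q^{aF}-1$.

For even $n$ we have $\ord_2(q^n-1)=r-1+\ord_2(n)$, and for odd $n$ we
have $\ord_2(q^n-1)<r$.  It follows that $(q^{aF}-1)/m$ is an odd
integer, which means that $m$ is admissible.  The same formulas give
property (1).  An index in the list divides $2ak$ exactly when its odd
part divides $k$.  So by \eqref{eq:gcd},
$$h_k=2^{r+s-1}\cdot\begin{cases}
m_0&\text{if $g\nmid k$}\\
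m_0m_1&\text{if $g\mid k$ and $F\nmid k$}\\
m_0m_1m_2&\text{if $F\mid k$.}
\end{cases}$$

\emph{Step 4: The values $D(h_k)$.}  By Lemma~\ref{lemma:digits}, each
of the following holds with an error less than $\varepsilon$:
\begin{align*}
\log_q\big((q-1)2^{r+s-1}m_0\big)&\approx y_s+A,\\
\log_qm_1&\approx(g-1)J,\\
\log_qm_2&\approx\kappa F+\eta .
\end{align*}
The first line gives property (4).  With \eqref{eq:Jsize}, the three
lines show that
$$\log_q((q-1)h_k)\le\big(\alpha+g(\gamma-\alpha)\big)a+O(s).$$
By \eqref{eq:alpha}, this is less than $a-1$ for large $s$, which
gives (2).

By \eqref{eq:s}, replacing $y_s$ with $\lfloor y_s\rfloor+\xi$ leaves
a total error less than $4\varepsilon$.  Our choices of $\xi$ and
$\varepsilon$ therefore yield
$$D(h_k)=\lfloor y_s\rfloor+A+\begin{cases}
0&\text{if $g\nmid k$}\\
(g-1)J&\text{if $g\mid k$ and $F\nmid k$}\\
(g-1)J+\kappa F+\sigma&\text{if $F\mid k$.}
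\end{cases}$$
Averaging over $k$ and using \eqref{eq:J}, we conclude that
$$\frac1F\sum_{k=1}^FD(h_k)
=\lfloor y_s\rfloor+A+\frac{(g-1)J}g+\kappa+\frac\sigma F
=A+\frac{R_s}g+\kappa+\frac\sigma F=\gamma a .$$
This is property (3).
\end{proof}

\subsection{Consequences for elliptic curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $0<\gamma<1$ and take $m$ as in Proposition~\ref{prop:m}.  By
  Propositions~\ref{prop:Legendre} and~\ref{prop:formula},
  $\delta(A_m^+)=\gamma$.  The rank of $A_m^+$ is the mean of
  $c_n(A_m^+)$.  It is at least $\min_kh_k/(2a)$, which is unbounded.

  For $A_m^-$, the sequence $h_k$ is replaced by $(-1)^kh_k$.  Since
  $F$ is odd, each class modulo $F$ occurs once among the even $k$ and
  once among the odd $k$ in a period of length $2F$.  So $A_m^-$ has
  rank $0$ and $\delta(A_m^-)=\gamma/2$.  Together with the curve
  $E_1$, this proves (2).

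  To finish (1), take $m=q^e-1$ with $e$ odd.  This $m$ is admissible,
  $N_m(n)=0$ for odd $n$, and $N_m(n)\ge2$ for even $n$.  Thus $W_0$
  is everywhere positive and $\delta(A_m^+)=1$.  Since $N_m(n)=m$ when
  $2e\mid n$, the rank is at least $(q^e-1)/(2e)$.

  All of these curves are periodic, so (3) follows from (1), (2), and
  Proposition~\ref{prop:rational}.
\end{proof}

\begin{rem}
  The theorem also holds for Mordell--Weil ranks.  For the Legendre
  curve over Kummer extensions, the analytic and algebraic ranks agree
  \cite[Thm.~2.2]{CHU14}, and each rank of $A_m^+$ is the difference
  of the corresponding ranks at levels $2m$ and $m$.  In part (2), we
  need only Tate's inequality that the algebraic rank is at most the
  analytic rank.
\end{rem}

\begin{ex}
  The integers $m$ in the proof are very large, but the formula is
  easy to apply to small ones.  Let $q=3$.  For $m=16$ we have $a=4$,
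  $h_k=16$, and $D(16)=3$.  So $ty^2=x(x+1)(x+t^{16})$ has rank $2$
  and density $3/4$.  For $m=832=2^6\cdot13$ we have $a=16$, and $h_k$
  repeats the values $64,64,832$, at which $D$ equals $4,4,6$.  So
  $ty^2=x(x+1)(x+t^{832})$ has rank $10$ and density $7/24$.
\end{ex}

\subsection{Consequences for quadratic extensions}

\begin{cor}\label{cor:quadratic}
  Let $q$ be odd and let $\beta\in(1/2,1)$ be rational.  There are
  infinitely many quadratic extensions of $\Fq(t)$ with the following
  property: the set of $X$ for which the inert places of degree at
  most $X$ outnumber the split places of degree at most $X$ has
  density $\beta$.
\end{cor}

\begin{proof}
  Apply Proposition~\ref{prop:m} with $\gamma=2(1-\beta)$, and adjoin
  a square root of the squarefree polynomial $t(t^m+1)$.  Let $s_n$ be
  $nq^{-n/2}$ times the number of split places of degree $n$ minus the
  number of inert places of degree $n$.  Group the elements of
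  $\F_{q^n}$ by the places under them.  Each element over an
  unramified place of degree $n/2$ contributes $1$ to the sum below,
  and there are $O(q^{n/3})$ elements of smaller degree.  Hence
$$s_n=q^{-n/2}\sum_{\tau\in\F_{q^n}}\lambda\big(\tau(\tau^m+1)\big)
-\EE(n)+O(q^{-n/6}).$$
By Proposition~\ref{prop:Legendre}, the first term vanishes unless
$n=2ak$.  In that case $4\mid n$, and it equals $(-1)^{k+1}h_k$.  By
Proposition~\ref{prop:formula}, the split places lead with density
$\gamma/2$, and there are only finitely many ties.
\end{proof}

\section{Densities in Ulmer's family}\label{s:Ulmer}
In this section $p$ is any prime.  For a power $q$ of $p$, let $S_q$
be the set of densities $\delta(E_d)$ over $\Fq(t)$, where $d$ runs
through the divisors of the numbers $p^\nu+1$.  The set $S$ of
\cite{CFJ16} is the union of the $S_q$ over all odd $q$.

\subsection{The set of densities}

\begin{thm}\label{thm:Ulmer}\mbox{}
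\begin{enumerate}
\item For every prime power $q$, the set $S_q$ is dense in $[0,1]$.
\item For every prime $p$, we have
  $\bigcup_{e\ge1}S_{p^e}=\Q\cap[0,1]$.  In particular,
  $S=\Q\cap[0,1]$.
\end{enumerate}
\end{thm}

\subsection{A fixed constant field}

\begin{proof}[Proof of Theorem~\ref{thm:Ulmer}\textup{(1)}]
  Let $0<\gamma<1$ be real.  As $\ell$ runs through the odd primes,
  the factors $1-1/\ell$ tend to $1$ and their product is $0$.  So
  there are odd integers $a\to\infty$ with $\phi(a)/a\to\gamma$.

  Let $d=\Phi_{2a}^*(q)$.  It divides $q^a+1$, and it is prime to $6$
  because its prime factors are congruent to $1$ modulo $2a$.  By
  Proposition~\ref{prop:Ed} and \eqref{eq:gcd}, $c_n(E_d)$ is $d-1$ if
  $2a\mid n$ and $0$ otherwise.  Lemmas~\ref{lemma:primes}
  and~\ref{lemma:size} give $\log_qd=\phi(a)+O(\log a)$.  Hence
  Proposition~\ref{prop:formula} applies for large $a$, and
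$$\delta(E_d)=\frac{D(d-1)}a=\frac{\phi(a)+O(\log a)}a,$$
which tends to $\gamma$.
\end{proof}

\subsection{Varying the constant field}

\begin{proof}[Proof of Theorem~\ref{thm:Ulmer}\textup{(2)}]
  For every $d$ dividing $p^\nu+1$, the inverse zeros of $L(E_d/K,T)$
  are $q$ times roots of unity; see \cite{Ulmer02} and
  \cite[\S3]{CFJ16}.  So $S_q\subset\Q$ by
  Proposition~\ref{prop:rational}.

  We have seen that $\delta(E_1)=0$.  For the value $1$, take $q=p^2$
  and let $d$ be an odd prime factor of $q+1$, so that $d\ge5$.  Then
  $c_n(E_d)=(d-1)\EE(n)$, and $W_0$ is everywhere positive.

  Now let $\gamma=u/(2^wf)\in(0,1)$ with $f$ odd.  Take $a=2^s$ with
  $s>w$, and write
$$\gamma af=D_1f+D_2,\qquad 0\le D_2<f,$$
with integers $D_1,D_2$.  We fix $s$ so large that $D_1\ge1$ and
$D_1+D_2\le a-2$.  By Lemma~\ref{lemma:divisors}, there are
arbitrarily large powers $q$ of $p$ for which we can find
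$d_1\mid\Phi_{2a}^*(q)$ and $d_2\mid\Phi_{2af}^*(q)$ with
$$\big|\log_qd_1-(D_1-\tfrac12)\big|<\tfrac18
\qquad\text{and}\qquad\big|\log_qd_2-D_2\big|<\tfrac18 .$$
If $f=1$, then $D_2=0$ and we take $d_2=1$.

The integers $d_1$ and $d_2$ are coprime, their product $d$ divides
$q^{af}+1$, and all prime factors of $d$ are congruent to $1$ modulo
$4$.  By Proposition~\ref{prop:Ed} and \eqref{eq:gcd}, $c_n(E_d)=0$
unless $n=2ak$.  In that case it equals $d_1d_2-1$ if $f\mid k$, and
$d_1-1$ if not.  When $q$ is large, we have $D(d_1-1)=D_1$ and
$D(d_1d_2-1)=D_1+D_2$, and so $(q-1)(d_1d_2-1)<q^{a-1}$.
Proposition~\ref{prop:formula} now gives
$\delta(E_d)=(D_1f+D_2)/(af)=\gamma$.
\end{proof}

\section{Appendix: Values of cyclotomic polynomials}\label{s:app}
We write $\Phi_n$ for the $n$-th cyclotomic polynomial.  As before,
$q$ is a prime power.

\subsection{Prime factors}
The first lemma is classical; see for example \cite{Roitman97}.

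\begin{lemma}\label{lemma:primes}
  Let $n\ge3$, let $\ell$ be a prime dividing $\Phi_n(q)$, and let $o$
  be the order of $q$ modulo $\ell$.  If $o\neq n$, then $\ell$ is the
  largest prime factor of $n$, the quotient $n/o$ is a power of
  $\ell$, and $\ell^2\nmid\Phi_n(q)$.
\end{lemma}

For $n\ge3$, let $\Phi_n^*(q)$ be $\Phi_n(q)$ with this exceptional
prime removed, if there is one.  Thus
$\Phi_n(q)/n\le\Phi_n^*(q)\le\Phi_n(q)$, and $q$ has order exactly $n$
modulo every prime factor of $\Phi_n^*(q)$.  These primes are
congruent to $1$ modulo $n$.  For every divisor $b$ of $\Phi_n^*(q)$
and every $k\ge1$, we have
\begin{equation}\label{eq:gcd}
\gcd(b,q^k-1)=\begin{cases}b&\text{if $n\mid k$}\\
1&\text{otherwise.}\end{cases}
\end{equation}
In particular, the numbers $\Phi_n^*(q)$ for distinct $n$ are coprime.

\subsection{Sizes}

\begin{lemma}\label{lemma:size}
  Let $\eta=\log_q\Phi_n(q)-\phi(n)$.  Then $\eta$ is non-zero, its
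  sign is $-\mu(\rad n)$, and $|\eta|<2$.  If $q\ge3$, then
  $|\eta|<1$.
\end{lemma}

\begin{proof}
  Put $n_0=\rad n$ and $x=q^{n/n_0}$.  Then $\Phi_n(q)=\Phi_{n_0}(x)$,
  so
$$\eta=\sum_{e\mid n_0}\mu(n_0/e)\log_q(1-x^{-e}).$$
We have $|\log(1-x^{-e})|\le x^{1-e}|\log(1-x^{-1})|$.  In absolute
value, the terms with $e>1$ therefore add up to less than $1/(x-1)$
times the term with $e=1$.  That term determines the sign, and
$|\eta|<\frac x{x-1}\log_q\frac x{x-1}$.  Both bounds follow since
$x\ge q$.
\end{proof}

For a positive even integer $J$, let $B(J)$ be the set of positions of
the ones in its binary expansion, so that $J=\sum_{i\in B(J)}2^i$.
For odd $n$, define
$$\Psi(n,J)=\prod_{i\in B(J)}\Phi^*_{2^{i+1}n}(q).$$

\begin{lemma}\label{lemma:digits}
  Let $q$ and $n$ be odd and let $\varepsilon>0$.  If $i_0$ is large
  enough, then for every positive multiple $J$ of $2^{i_0}$,
\begin{align*}
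\big|\log_q\Psi(n,J)-\phi(n)J\big|&<\varepsilon&&\text{if $n>1$,}\\
\big|\log_q\Psi(1,J)-J+|B(J)|\log_q2\big|&<\varepsilon&&\text{if $n=1$.}
\end{align*}
\end{lemma}

\begin{proof}
  Take $2^{i_0}>n$ and $i\ge i_0$.  If $n>1$, an exceptional prime for
  the index $2^{i+1}n$ would be a prime $\ell\mid n$ modulo which the
  order of $q$ is divisible by $2^{i+1}$.  This is impossible, as
  $\ell\le n$.  If $n=1$, the exceptional prime is $2$, and
  $\Phi^*_{2^{i+1}}(q)=(q^{2^i}+1)/2$.

  Next, $\Phi_{2^{i+1}n}(q)=\Phi_{2n}(q^{2^i})$ is a product of
  $\phi(n)$ complex numbers whose absolute values lie between
  $q^{2^i}-1$ and $q^{2^i}+1$.  So in both cases the left hand side is
  at most $\phi(n)\sum_{i\ge i_0}|\log_q(1-q^{-2^i})|$, which tends to
  $0$ as $i_0\to\infty$.
\end{proof}

\subsection{Divisors}

\begin{lemma}\label{lemma:divisors}
  Fix a prime $p$, a finite set $\mathcal N$ of integers $\ge3$, and
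  $\varepsilon>0$.  There are arbitrarily large powers $q$ of $p$ with
  the following property.  For every $n\in\mathcal N$ and every real
  $x\in[0,\phi(n)]$, some divisor $b$ of $\Phi_n^*(q)$ satisfies
  $|\log_qb-x|<\varepsilon$.
\end{lemma}

\begin{proof}
  Let $e$ run through integers prime to all elements of $\mathcal N$
  with $\phi(e)/e\to0$, and put $q=p^e$.  Then
  $\Phi_n(q)=\prod_{e'\mid e}\Phi_{ne'}(p)$.  Each factor is a
  positive integer bounded by
  $(p+1)^{\phi(n)\phi(e)}\le q^{2\phi(n)\phi(e)/e}$.  So the base $q$
  logarithms of the partial products go from $0$ to
  $\log_q\Phi_n(q)=\phi(n)+o(1)$ in steps of size $o(1)$.  Replacing a
  partial product by its greatest common divisor with $\Phi_n^*(q)$
  changes its logarithm by at most $\log_qn=o(1)$.
\end{proof}

\end{document}
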